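\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{sett}[theo]{Setting}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Pseudo-effective tangent bundles and bigness]
{On the anti-canonical divisor of projective manifolds with pseudo-effective tangent bundle}
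\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth rationally connected projective threefold with pseudo-effective tangent bundle has big anti-canonical divisor. This solves a problem of Hosono--Iwai--Matsumura in dimension three. The main ingredient is a theorem on uniruled divisors in the cotangent bundle, valid in every dimension. It shows that, for manifolds with pseudo-effective tangent bundle, bigness of the anti-canonical divisor ascends along a large class of Mori fiber spaces, including all conic bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Demailly--Peternell--Schneider \cite{DPS94} proved that a projective manifold with nef tangent bundle is, up to a finite \'etale cover, a smooth family of Fano manifolds over an abelian variety. Hosono--Iwai--Matsumura \cite{HIM22} extended one half of this result to pseudo-effective tangent bundles: the MRC fibration is a smooth morphism onto an \'etale quotient of an abelian variety, and its very general fiber again has pseudo-effective tangent bundle. They left the other half as a problem.

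\begin{prob}[\cite{HIM22}]\label{prob}
Is $-K_X$ big for every rationally connected projective manifold $X$ whose tangent bundle is pseudo-effective?
\end{prob}

The answer is affirmative if $T_X$ is nef \cite{DPS94} or if $X$ is almost homogeneous \cite{FZ13}. In general $X$ need be neither almost homogeneous nor of Fano type \cite{MZb}, and the problem is restated as open in \cite{MZa,MZb}. We solve it for threefolds.

\begin{theo}\label{main}
Let $X$ be a smooth rationally connected projective threefold. If $T_X$ is pseudo-effective, then $-K_X$ is big.
\end{theo}

Consequently, if a projective manifold of any dimension has pseudo-effective tangent bundle and its MRC fibration has relative dimension three, then every fiber has big anti-canonical divisor. This follows from \cite[Theorem 1.1]{HIM22} and semicontinuity.

As in Matsumura's work \cite{Mat23}, we use the minimal model program (MMP). The difficulty lies in the Mori fiber space, whose relative anti-canonical divisor need not be pseudo-effective. We treat this step in every dimension under a condition on the general fiber.

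Call a Fano manifold $F$ \emph{non-defective} if, for some irreducible component of the space of free curves $\nu\colon\PP^1\to F$, the sections of $\nu^*\Omega_F$ with $\nu$ general sweep out a divisor in $T^*F$. For minimal rational curves, this means that the variety of minimal rational tangents is not dual defective (cf.\ \cite{HLS22}). Examples are $\PP^1$, quadrics, and all del Pezzo surfaces other than $\PP^2$.

\begin{theo}\label{mfs}
Let $X$ be a projective manifold with pseudo-effective tangent bundle. Let $f\colon X'\to Y$ be a Mori fiber space obtained from $X$ by a $K_X$-MMP, and assume that its general fiber is smooth and non-defective. Put $\Delta=\sum(1-1/m_Q)Q$, where $m_Q$ is the multiplicity of $f$ over the prime divisor $Q\subset Y$. If $-(K_Y+\Delta)$ is big, then $-K_X$ is big.
\end{theo}

Both theorems rest on the following result.

\begin{theo}\label{unir}
Let $X$ be a projective manifold with pseudo-effective tangent bundle, and let $\alpha$ be a movable curve class with $K_X\cdot\alpha=0$. Let $\pi\colon T^*X\to X$ be the projection, and let $W\sim\pi^*E$ be a prime divisor in $T^*X$ covered by complete rational curves. Then $E\cdot\alpha=0$.
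\end{theo}

The class $\alpha$ may be irrational, and pseudo-effectivity provides symmetric tensors only after an ample twist. The proof of Theorem \ref{unir} has three steps. We first construct a rational fibration of $T^*X$ on whose base these tensors generate jets of order much larger than the twist. If $E\cdot\alpha>0$, a Wronskian estimate then forces the rational curves in $W$ to be tangent to the associated foliation. Finally, the symplectic form turns this tangency into a connection that preserves the equation of $W$, and this gives a contradiction.

The fibration is analogous to the pseudo-effective reduction map of Tsuji, Eckl, and Lehmann \cite{Leh}, and we obtain the jets from \cite{EKL95}. Our use of a determinant of high-order jets was suggested by the jet determinants in recent work on canonical non-vanishing \cite{Jet1,Jet2}.

We do not solve Problem \ref{prob} in dimension at least four. The remaining difficulties are indicated at the end of the paper.

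\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM98}.

\subsection{Pseudo-effective tangent bundles}

The bundle $T_X$ is \emph{pseudo-effective} if there is a very ample divisor $A$ such that $\Sym^mT_X\otimes A$ is generically globally generated for every $m\ge0$. This is equivalent to the definition in \cite{HIM22}. It is also equivalent to requiring that the non-nef locus $\mathbf B_-(\zeta)$ of the tautological class $\zeta$ on $\PP(T_X)$ does not dominate $X$ (see \cite[Proposition 2.4]{Mat23}). We regard sections of $\Sym^mT_X$ as homogeneous polynomials on $T^*X$.

Every torsion free quotient of such a $T_X$ has pseudo-effective determinant. In particular, $-K_X$ is pseudo-effective. The movable cone of curves is dual to the pseudo-effective cone \cite{BDPP13}. Hence $-K_X$ fails to be big exactly when the class $\alpha$ below can be chosen non-zero.

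\begin{sett}\label{setting}
From now on, $X$ is a projective manifold of dimension $n$ with pseudo-effective tangent bundle, $A$ is as above, and $\alpha$ is a movable class with $K_X\cdot\alpha=0$. A prime divisor $D$ is \emph{null} if $D\cdot\alpha=0$.
\end{sett}

Note that $T_X$ is $\alpha$-semistable of slope zero.

\begin{lemm}\label{nonnull}
Let $D\subset X$ be a prime divisor that is not null, let $x\in D$ be very general, and let $0\ne p\in T_x^*X$. For every $a\ge1$, there are $b\ge1$ and $P\in H^0(X,\Sym^{ab}T_X\otimes A^b)$ with $P(p)\ne0$.
\end{lemm}

\begin{proof}
The stable base locus of $a\zeta+A$ lies in $\mathbf B_-(\zeta)$, which is a countable union of subvarieties. It therefore suffices to show that $D$ is null whenever a subvariety $Z\subset\mathbf B_-(\zeta)$ maps onto $D$.

For a small ample $\mathbb Q$-divisor $H$, we have $Z\subset\mathbf B_-(\zeta+H)$. A big divisor has positive asymptotic multiplicity along each subvariety of its non-nef locus \cite[Proposition 2.8]{ELMNP06}. Hence there is $c\in(0,1)$ such that, for $m\gg0$, every section of $m\zeta+A$ has multiplicity at least $cm$ along $Z$.

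Restrict to a general disc transversal to $D$, with coordinate $t$. Choose a frame in which $Z$ contains the point $t=0$, $p=[1:0:\dots:0]$. In every section, the coefficient of a monomial of degree $j\le cm$ in $p_2,\dots,p_n$ vanishes to order at least $cm-j$.

Put $N_m=\rank\Sym^mT_X$. It follows that the determinant of $N_m$ generically independent sections vanishes along $D$ to order at least $c'mN_m$, with $c'>0$ independent of $m$. This determinant is a section of $N_m(-\frac mnK_X+A)$. Thus $c'm\,D\cdot\alpha\le A\cdot\alpha$ for all large $m$, and $D$ is null.
\end{proof}

\begin{lemm}\label{mmp}
Let $X\dashrightarrow X'$ be a composite of steps of a $K_X$-MMP, and let $E\subset X'$ be a prime divisor with normalization $E^\nu$. Suppose that $E\cdot C<0$, where $C$ is a general complete intersection curve in a general fiber of some morphism from $E^\nu$. Then the strict transform of $E$ in $X$ is null. In particular, every divisor contracted by a $K_X$-MMP is null.
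\end{lemm}

\begin{proof}
Take $C$ very general. It lies in the smooth locus of $E^\nu$ and in the domain of $E^\nu\dashrightarrow X$. The different is effective, and discrepancies do not decrease in the MMP. Hence
\[
K_{E^\nu}\cdot C\le(K_{X'}+E)\cdot C<K_{X'}\cdot C\le K_X\cdot C .
\]
The quotient of $T_X|_C$ by the saturation of $T_{E^\nu}|_C$ is therefore a line bundle of negative degree. For $a\gg0$ and all $b$, every section of $\Sym^{ab}T_X\otimes A^b$ vanishes on the corresponding covectors. Now apply Lemma \ref{nonnull}.
\end{proof}

Thus $\alpha$ induces a movable class on each $X'$, again denoted by $\alpha$, with $K_{X'}\cdot\alpha=0$. If $\alpha\neq0$, the induced class is non-zero, and so it is positive on big divisors.

\subsection{Degree functions on open varieties}

\begin{defi}
A \emph{degree function} on a smooth quasi-projective variety $U$ is a homomorphism $\delta\colon\Pic U\to\mathbb R$ that is non-negative on effective divisors. The degree of a torsion free sheaf is the degree of its determinant. A vector bundle is \emph{balanced} if it has degree zero and no subsheaf of positive degree. To \emph{shrink} $U$ means to remove a closed subset whose divisorial components have degree zero. The function $\delta$ descends to the complement.
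\end{defi}

On a smooth projective compactification of $U$, the function $D\mapsto\delta(D|_U)$ is non-negative on effective divisors. So it vanishes on numerically trivial divisors, and it is given by a movable class. Semistability with respect to a movable class is preserved by tensor products \cite[Theorem 4.2]{GKP16}. Hence balanced bundles are closed under duals, extensions, tensor products, and symmetric and exterior powers.

The image of a morphism between balanced bundles has degree zero, and so does its saturation. After shrinking, the kernel, image, and cokernel are therefore balanced bundles.

\begin{lemm}\label{torsor}
Let $q\colon U'\to U$ be a torsor under a balanced bundle $\mathcal E$. Through the isomorphism $q^*\colon\Pic U\to\Pic U'$, the function $\delta$ defines a degree function on $U'$. Pullbacks of balanced bundles are balanced. If $\Omega_U$ is balanced, then so is $\Omega_{U'}$.
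\end{lemm}

\begin{proof}
The sheaf $q_*\cO_{U'}$ has an exhaustive filtration with quotients $\Sym^j\mathcal E^\vee$. Let $M$ be a line bundle and $\cV$ a balanced bundle on $U$. A non-zero map $q^*M\to q^*\cV$ gives a non-zero map $M\to\cV\otimes\Sym^j\mathcal E^\vee$ for some $j$, and hence $\delta(M)\le0$. Applying this to $\cO_U$ and to exterior powers proves the first two claims. Finally, $\Omega_{U'}$ is an extension of $q^*\mathcal E^\vee$ by $q^*\Omega_U$.
\end{proof}

A line bundle with an algebraic connection on an open variety can have non-zero degree. This does not happen if the connection comes from a balanced bundle.

\begin{lemm}\label{conn}
Assume that $\Omega_U$ is balanced. Let $\cV$ be a balanced bundle with an algebraic connection $\nabla$, not necessarily integrable. If $\nabla$ preserves a line subbundle $\cL\subset\cV$, then $\delta(\cL)=0$.
\end{lemm}

\begin{proof}
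Among the saturated subsheaves of $\cV$ of degree zero that contain $\cL$, choose $\cG$ of minimal rank. After shrinking, it is a subbundle. By minimality, a morphism from $\cG$ to a balanced bundle is zero as soon as it kills $\cL$.

Applied to the second fundamental form $\cG\to(\cV/\cG)\otimes\Omega_U$, this shows that $\nabla$ preserves $\cG$. Let $\Theta$ and $\kappa$ be the curvatures of $\cG$ and $\cL$. The morphism $\Theta-\kappa\,\mathrm{id}\colon\cG\to\cG\otimes\Omega_U^2$ also kills $\cL$, so it is zero.

The induced connection on $M=\cL^{\otimes\rank\cG}\otimes\det\cG^\vee$ is therefore integrable, and $c_1(M)=0$ in $H^2(U,\mathbb Q)$. On a smooth compactification, an extension of $M$ is then numerically a combination of boundary divisors. Thus $0=\delta(M)=\rank\cG\cdot\delta(\cL)$.
\end{proof}

\section{Proof of the main results}

In this section we prove Theorems \ref{unir} and \ref{mfs}. Put $U=T^*X$. By Lemma \ref{torsor}, the class $\alpha$ defines a degree function $\delta$ on $U$ for which $\Omega_U$ is balanced. We fix a member of $|A|$ and regard sections of $\pi^*A^b$ as rational functions on $U$.

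\subsection{A fibration of the cotangent bundle}

We use two facts on an ample line bundle $N$ on a projective variety.
\begin{itemize}
\item Suppose that $N^i\cdot Z\ge(i\rho)^i$ for every subvariety $Z$ of dimension $i\geq1$ not contained in some fixed countable union of proper subvarieties. Then the Seshadri constant of $N$ at a very general point is at least $\rho$ \cite[Theorem 3.1]{EKL95}.
\item If the Seshadri constant at a smooth point exceeds an integer $\rho$, then $N^b$ generates $\rho b$-jets there for $b\gg0$ \cite[Theorem 5.1.17]{Laz04}.
\end{itemize}

\begin{prop}\label{fib}
There are a dominant rational map $\mu\colon U\dashrightarrow B$ to a projective variety and an integer $c>0$ with the following properties.
\begin{itemize}
\item[(1)] The restriction of $\mu$ to a general fiber of $\pi$ is generically finite onto its image.
\item[(2)] For every integer $\rho>0$ and all sufficiently large $b$, there is a subspace $V\subset H^0(U,\pi^*A^{cb})$ of the form $g\cdot\mu^*V_B$. Here $0\neq g\in\CC(U)$, and $V_B\subset\CC(B)$ is a finite-dimensional space that generates $\rho b$-jets at a general point of $B$.
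\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma_m(A)\subset H^0(U,\pi^*A)$ be the space of sections of degree at most $m$ along the fibers of $\pi$. For a subvariety $S\subset U$, put
\[
e_A(S)=\sup_m\dim\bigl(\Gamma_m(A)|_S\bigr).
\]
Let $k(A)$ be the largest $k$ such that, for some $e$, the $k$-dimensional subvarieties with $e_A(S)\le e$ do not lie in a countable union of proper subvarieties of $U$. We have $0\le k(2A)\le k(A)$. Replacing $A$ by a multiple, we may assume that $k(A)=k(2A)=:k$.

The condition $e_{2A}(S)\le e$ is closed in flat families of integral subvarieties. Hence, for some $e$, there is a family $\mathcal S\to B^\circ$ of distinct $k$-dimensional subvarieties satisfying this condition such that $\mathcal S\to U$ is dominant and generically finite. Let $B$ be a projective compactification of $B^\circ$.

\smallskip
\emph{Step 1. The map $\mathcal S\to U$ is birational.}
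Let $(S,q)$ be a very general point of $\mathcal S$. We first show that
\begin{equation}\label{prop-mult}
\mult_Ss\ge\mult_qs-e+1\qquad\text{for all }0\neq s\in\Gamma_m(2A).
\end{equation}
Choose sections $s_1,\dots,s_{e'}$, with $e'\le e$, that restrict to a basis of $\Gamma_m(2A)|_S$. On $\mathcal S$ we can write $s=\sum v_is_i$, where the $v_i$ are functions on $B$ regular at $[S]$. Let $j$ be their least multiplicity at $[S]$. Then $\mult_Ss=j$, and the coefficients of the leading term of $s$ along $S$ belong to $\Gamma_m(2A)|_S$. A non-zero member of this space has multiplicity at most $e-1$ at the general point $q$. This proves \eqref{prop-mult}.

Suppose that a second member of the family passes through a general point of $U$. The second members through general points of $S$ sweep out a subvariety $S'\supset S$ of dimension greater than $k$. By two applications of \eqref{prop-mult}, a section with $\mult_qs\ge2e$ vanishes on $S'$. Thus $e_{2A}(S')\le(2e)^{2n}$, contrary to the definition of $k$.

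We obtain a rational map $\mu\colon U\dashrightarrow B$ with general fiber $S$. By pseudo-effectivity, $\Gamma_m(2A)$ restricts onto the space of all polynomials of degree at most $m$ on a very general fiber of $\pi$. So $S$ contains no curve in such a fiber. This proves (1).

\smallskip
\emph{Step 2. Linear systems on $B$.}
Let $e_m\le e$ be the dimension of the $\CC(B)$-span of $\Gamma_m(2A)$ in $\CC(U)$. The quotients $\Gamma_m(2A)\to\Gamma_m(2A)|_S$ define a rational map from $B$ to a Grassmannian. Let $B_m$ be its graph. Let $N_m$ be the very ample line bundle on $B_m$ obtained by tensoring the Pl\"ucker bundle with a fixed very ample bundle $H$ on $B$.

Fix commuting derivations $\partial_1,\dots,\partial_k$ forming a basis of $\operatorname{Der}(\CC(U)/\CC(B))$. Their field of constants is $\CC(B)$. By the Wronskian criterion, there are multi-indices $I_1,\dots,I_{e_m}$ of length less than $e$ such that the map
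\[
s_1\wedge\dots\wedge s_{e_m}\longmapsto\det(\partial^{I_i}s_j)
\]
is non-zero on $\Lambda^{e_m}\Gamma_m(2A)$. Its values are the Pl\"ucker coordinates multiplied by one common rational function. Their poles on $U$ are bounded by a divisor independent of $m$.

For $b\gg0$, the space $H^0(B_m,N_m^b)$ is spanned by products of $b$ Pl\"ucker coordinates and $b$ sections of $H$. Since $\Pic U=\Pic X$, it gives a space $V=g\cdot\mu^*V_B\subset H^0(U,\pi^*A^{cb})$, with $c$ independent of $m$ and $b$. It remains to show that the Seshadri constants of the $N_m$ at very general points are unbounded.

\smallskip
\emph{Step 3. Unboundedness.}
Suppose that they are bounded. Apply the theorem of \cite{EKL95}, and cut the resulting subvarieties by general members of $|H|$. We obtain a constant $d$ with the following property: for every $m$, there are curves $C\subset B_m$ with $N_m\cdot C\le d$ that are not contained in any prescribed countable union of proper subvarieties.

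The fibers of $\mu$ over such a curve $C$ sweep out a $(k+1)$-dimensional subvariety $S_C\subset U$. In a fixed compactification of $U$, its degree is bounded independently of $m$, because $H\cdot C\le d$. On the normalization of $C$, the universal quotient bundle is globally generated, of rank at most $e$ and degree at most $d$. So it has at most $d+e$ independent sections, and $\dim\Gamma_m(2A)|_{S_C}\le d+e$. Multiplying by the fixed section of $A$, we get $\dim\Gamma_m(A)|_{S_C}\le d+e$.

As $m$ increases, the last inequality defines a decreasing sequence of closed subsets in the parameter space of $(k+1)$-dimensional subvarieties of bounded degree. This sequence stabilizes. The members of its limit satisfy $e_A\le d+e$ and do not lie in a countable union of proper subvarieties. This contradicts $k(A)=k$.
\end{proof}

\subsection{A Wronskian estimate}

Let $W\subset U$ be a prime divisor covered by complete rational curves. A holomorphic $2$-form on a product $\PP^1\times T$ is pulled back from $T$. Hence these curves are tangent to the kernel of the symplectic form on $W$. They are therefore the leaves of the characteristic foliation of $W$, and in particular the fibers of a rational map from $W$.

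Let $\cN\subset\Omega_U$ be the saturated subsheaf generically equal to $\mu^*\Omega_B$, and put $r=\dim B$.

\begin{prop}\label{wronsk}
We have $\delta(\cN)=0$. If $\delta(W)>0$, then $\cN$ annihilates the characteristic direction at a general point of $W$.
\end{prop}

\begin{proof}
Take $V$ as in Proposition \ref{fib}. Put $l=\rho b$ and $R=\binom{l+r}{r}$. Replacing $V$ by a subspace, we may assume that it has a basis $s_1,\dots,s_R$. The constants $c_i$ below are positive and independent of $\rho$ and $b$.

Near a general point of any prime divisor of $U$, the foliation defined by $\cN$ is regular. Let $u_1,\dots,u_r$ be local coordinates on its leaf space. We can write $s_i=g_0f_i(u)$ with $g_0$ and the $f_i$ holomorphic, by taking for $g_0$ an $s_i$ of least order along the divisor. The expression
\[
\sigma=g_0^R\det\bigl(\partial_u^If_i\bigr)_{|I|\le l,\ 1\le i\le R}\,
(du_1\wedge\dots\wedge du_r)^{\otimes Rl/(r+1)}
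\]
is independent of these choices, by the Leibniz and chain rules. It defines a non-zero section of $\pi^*A^{Rcb}\otimes(\det\cN)^{Rl/(r+1)}$. Therefore
\begin{equation}\label{key}
0\le\ord_W(\sigma)\,\delta(W)\le Rl\Bigl(\frac{c\,A\cdot\alpha}{\rho}+\frac{\delta(\cN)}{r+1}\Bigr).
\end{equation}
Since $\Omega_U$ is balanced, we have $\delta(\cN)\le0$. Letting $\rho\to\infty$ gives $\delta(\cN)=0$.

Now assume that $\delta(W)>0$ and that the second assertion fails. Choose rational functions $t,x,y_3,\dots,y_{2n}$ that are coordinates at a general point $w\in W$, such that $W=\{t=0\}$ near $w$ and the $y_i$ are constant on the rational curves. For $s\in V$, write $s=\sum_js^{(j)}t^j$, where $s^{(j)}=\partial_t^js|_W/j!$.

There is a fixed effective divisor $G$ on $U$, not containing $W$, such that the poles of $\partial_t^js$ are bounded by $(b+j)G$. The curves in $W$ are complete, so we obtain:
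\begin{itemize}
\item[$(*)$] The function $s^{(j)}$ has degree at most $c_1(b+j)$ on a general curve. As $s$ varies, these functions lie in a $\CC(y_3,\dots,y_{2n})$-vector space of dimension at most $c_1(b+j)$.
\end{itemize}

\smallskip
\emph{Case 1. The foliation is not tangent to $W$.}
Then $W$ dominates $B$. All non-zero members of $V$ thus have the same order $j$ along $W$, and $j\,\delta(W)\le cb\,A\cdot\alpha$. The curve through $w$ maps immersively to $B$ at $w$, and $V_B$ generates $l$-jets at $\mu(w)$. So some $s^{(j)}$ vanishes at $w$ to order exactly $l$ along this curve. By $(*)$, we get $\rho b\le c_1(b+j)$. This is false for large $\rho$.

\smallskip
\emph{Case 2. The foliation is tangent to $W$.}
Then $\partial_t$ and $\partial_x$ are independent modulo the tangent space of the leaf at $w$. After renumbering, the coordinate slice through $w$ with coordinates $t,x,y_3,\dots,y_r$ is transversal to the leaves. On this slice, $\sigma$ equals $\det(\partial^Is_i)$ up to a unit. We restrict this matrix to the $t$-axis through $w$.

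Let $b\le h\le l/2$, and consider the rows that involve fewer than $h$ derivatives in $t$. There are at least $c_2hl^{r-1}$ of them. Modulo $t^h$, their entries depend only on the $s_i^{(j)}$ with $j<2h$. Expand these functions in bases of the spaces in $(*)$. The entries then depend linearly on the $l$-jets, in the variables $y_3,\dots,y_r$, of the coefficients. The number of these jets is at most
\[
2h\cdot c_1(b+2h)(l+1)^{r-2}\le c_3h^2l^{r-2}.
\]
After a constant change of basis of $V$, all but at most $c_3h^2l^{r-2}$ columns are therefore divisible by $t^h$ in the chosen rows. Hence
\[
\ord_W\sigma\ge h\,(c_2hl^{r-1}-c_3h^2l^{r-2}).
\]
Take $h=\lfloor\varepsilon l\rfloor$ with a fixed small $\varepsilon>0$, which is allowed for large $\rho$. We obtain $\ord_W\sigma\ge c_4Rl$. This contradicts \eqref{key} as $\rho\to\infty$.
\end{proof}

\subsection{Uniruled divisors in the cotangent bundle}

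\begin{proof}[Proof of Theorem \ref{unir}]
The canonical bundle of $U$ is trivial, so $U$ is not covered by complete rational curves. Hence $W$ is invariant under scalar multiplication on the fibers. Its equation is given by a saturated invertible subsheaf $\cL\subset\cV:=\Sym^dT_X$ for some $d$, and
\[
E\cdot\alpha=\delta(W)=-\cL\cdot\alpha .
\]
Suppose that $\delta(W)>0$. We will construct a connection to which Lemma \ref{conn} applies.

Restricting $1$-forms to the fibers of $\pi$ gives a morphism $\tau\colon\cN\to\pi^*T_X$. It is generically surjective by Proposition \ref{fib} (1). Let $H_\xi$ denote the Hamiltonian vector field of a function $\xi$ on $U$. We choose its sign so that $\theta(H_h)=dh(\tau\theta)$ for $\theta\in\cN$ and for local functions $h$ on $X$.

If $\lambda$ is a local generator of $\cL$, then $\lambda$ is a reduced equation of $W$, and $H_\lambda$ spans the characteristic direction at a general point of $W$. By Proposition \ref{wronsk},
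\begin{equation}\label{div}
\theta(H_\lambda)\in\lambda\cdot\cO_U\qquad\text{for every local section }\theta\text{ of }\cN .
\end{equation}

Let $U_1$ be the fiber product over $X$ of $M=\rank\cV$ copies of $U$. We omit pullbacks from the notation. Let $\mathrm{ev}_i\colon\cV\to\cO_{U_1}$ be evaluation at the $i$-th covector, and let $\cN_i$ be the pullback of $\cN$ from the $i$-th factor. Since $\delta(\cN)=0$, we can shrink $U_1$ so that:
\begin{itemize}
\item $\cL\subset\cV$ is a subbundle;
\item $(\mathrm{ev}_1,\dots,\mathrm{ev}_M)\colon\cV\to\cO^{\oplus M}$ is an isomorphism;
\item each $\cN_i\to T_X$ is a surjection of balanced bundles.
\end{itemize}
Let $U_2\to U_1$ be the space of simultaneous splittings of these surjections. It is a torsor under a balanced bundle. By Lemma \ref{torsor}, both $\cV$ and $\Omega_{U_2}$ are balanced on $U_2$. Let $\theta_i\colon T_X\to\cN_i$ be the universal splittings.

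For a local section $\xi$ of $\cV$ on $X$, define a section $\beta_i(\xi)$ of $\Omega_X\subset\Omega_{U_2}$ by $\beta_i(\xi)(v)=\theta_i(v)(H_\xi)$. For a local function $h$ on $X$, we have
\[
\beta_i(h\xi)=h\,\beta_i(\xi)+\mathrm{ev}_i(\xi)\,dh .
\]
By \eqref{div}, we can write $\beta_i(\lambda)=\mathrm{ev}_i(\lambda)\,a_i$ with a regular $1$-form $a_i$. Replacing $\lambda$ by $h\lambda$ adds $dh/h$ to every $a_i$. So the differences $a_1-a_i$ are globally defined on $U_2$. The formulas
\[
\mathrm{ev}_i(\nabla\xi)=\beta_i(\xi)+\mathrm{ev}_i(\xi)\,(a_1-a_i)\qquad(1\le i\le M)
\]
satisfy the Leibniz rule, and hence define a connection on the pullback of $\cV$ to $U_2$. It satisfies $\nabla\lambda=a_1\otimes\lambda$. Lemma \ref{conn} now gives $\cL\cdot\alpha=0$, a contradiction.
\end{proof}

\subsection{Mori fiber spaces}

\begin{theo}\label{base}
In Setting \ref{setting}, let $f\colon X'\to Y$ be a Mori fiber space obtained from $X$ by a $K_X$-MMP, with smooth non-defective general fiber. Define $\Delta$ as in Theorem \ref{mfs}. Then $f^*(K_Y+\Delta)\cdot\alpha=0$.
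\end{theo}

\begin{proof}
Let $\cF\subset T_X$ be the foliation induced by $f$. Take the free curves in a very general fiber $F$ given by the definition of non-defectiveness. Their deformations form a covering family of free curves in the smooth locus of $X'$, all contracted by $f$. A general member avoids any given subset of codimension two \cite[II.3.7]{Kol96}. In particular, we may regard it as a curve in $X$.

On such a curve, $\Omega_X$ is the direct sum of $\Omega_F$ and the trivial bundle $f^*\Omega_Y$. Its sections therefore sweep out a prime divisor $W\subset T^*X$ that is generically invariant under translation by $f^*\Omega_Y$. The equation $\cL\subset\Sym^dT_X$ of $W$ thus lies generically in $\Sym^d\cF$. By Theorem \ref{unir}, we have $\cL\cdot\alpha=0$.

Let $\cG$ be the largest subsheaf of $\cF$ of degree zero. It contains the image of the contraction $\cL\otimes\Sym^{d-1}\Omega_X\to T_X$. The projection to $X$ of the characteristic direction of $W$ lies in this image, so our curves are tangent to $\cG$. The image of the bracket $\Lambda^2\cG\to\cF/\cG$ has degree zero, and so it vanishes by maximality. Hence $\cG$ is a foliation.

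Let $X'\dashrightarrow Y'$ be the quotient by chains of general members of the family \cite[IV.4]{Kol96}. Its general fibers are tangent to $\cG$ and lie in fibers of $f$. If $\dim Y'>\dim Y$, take a rational function on $Y'$ that is transcendental over $\CC(Y)$. Its general level set is a divisor on $X'$ that dominates $Y$ and is disjoint from a general curve of the family. This is impossible because $\rho(X'/Y)=1$. Thus $\cG=\cF$, and $c_1(\cF)\cdot\alpha=0$.

Since $f$ is extremal, it has no exceptional divisor, and the preimage of each prime divisor is irreducible. On $X'$ we therefore have $c_1(\cF)=-K_{X'}+f^*(K_Y+\Delta)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mfs}]
If $-K_X$ is not big, take $\alpha\ne0$ in Setting \ref{setting}. For a sufficiently ample divisor $H$ on $Y$, the divisor $-K_{X'}+f^*H$ is ample. Hence
\begin{equation}\label{pos}
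f^*D\cdot\alpha>0\qquad\text{for every big divisor }D\text{ on }Y.
\end{equation}
For $D=-(K_Y+\Delta)$, this contradicts Theorem \ref{base}.
\end{proof}

Note that \eqref{pos} holds for $\alpha\ne0$ without any assumption on the fibers of $f$.

\section{Threefolds with pseudo-effective tangent bundle}

In this section, $n=3$, and $X'$ is obtained from $X$ by steps of a $K_X$-MMP. In particular, $X'$ is $\mathbb Q$-factorial and has isolated terminal singularities.

\subsection{Fibrations over the projective line}

Let $g\colon X'\to\PP^1$ be a surjective morphism with connected fibers, and let $t$ be an affine coordinate on $\PP^1$.

\begin{lemm}\label{izumi}
Let $A'$ be an effective divisor on $X'$. Let $v,v'$ be divisorial valuations with $v(t),v'(t)>0$. There is a constant $C$ such that
\[
\Bigl|\frac{v(\varphi)}{v(t)}-\frac{v'(\varphi)}{v'(t)}\Bigr|\le Cb
\]
for every $b\geq1$ and every non-zero rational function $\varphi$ whose horizontal poles are bounded by $bA'$.
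\end{lemm}

\begin{proof}
Take a resolution that is an isomorphism over the generic point of $\PP^1$, and on which $v$ and $v'$ are components of the fiber $\sum d_iF_i$ over $t=0$. Let $H$ be ample on this resolution, and put $u_i=\ord_{F_i}(\varphi)/d_i$. Intersecting $\operatorname{div}\varphi$ with $F_j\cdot H$ gives
\[
\sum_{i\ne j}(u_i-u_j)\,d_i\,F_i\cdot F_j\cdot H\le C_0b
\]
for every $j$, with $C_0$ independent of $\varphi$ and $b$. The graph that joins $i$ and $j$ when $F_i\cdot F_j\cdot H>0$ is connected. Start from an index at which $u_j$ is minimal and proceed along this graph. We obtain $u_i-\min_ju_j\le Cb$ for all $i$.
\end{proof}

We also use the following result of Kawamata, Markushevich, Hayakawa, and Chen (see \cite{Che16}). Over every singular point of a terminal threefold, there is a divisorial contraction from a terminal threefold whose exceptional divisor maps to that point and has discrepancy at most one.

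\begin{prop}\label{smooth}
Assume that the general fiber $F$ of $g$ is rationally connected and that $F\cdot\alpha>0$. Then $X'$ is smooth and $g$ is a smooth morphism.
\end{prop}

\begin{proof}
It suffices to consider the fiber over $t=0$. It has a component $D$ that is not null. Let $d$ be the multiplicity of $D$ in the fiber, and choose a member of $|A|$ not containing $D$.

The form $dt$ vanishes to order $d-1$ along $D$. By Lemma \ref{nonnull}, for every $a$ there is a section $P$ of $\Sym^{ab}T_X\otimes A^b$, for some $b$, with $\ord_DP(dt)=ab(d-1)$. For a divisorial valuation $v$ with $v(t)>0$, Lemma \ref{izumi} gives
\[
v(P(dt))\le ab(1-1/d)\,v(t)+C_vb .
\]

Let $X''$ be either $X'$ or the source of a divisorial contraction to $X'$ whose exceptional divisor is also a divisor on $X$. On the smooth locus of $X''$, the poles of $P$ are bounded by $b$ times the strict transform of $A$. Suppose that $v$ is centered at a smooth point $x\in X''$, and let $v(dt)$ be the least value of $v$ on the coefficients of $dt$ in a local frame at $x$. Then $v(P(dt))\ge ab\,v(dt)-C'_vb$. Letting $a\to\infty$, we obtain
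\begin{equation}\label{loj}
v(dt)\le(1-1/d)\,v(t).
\end{equation}

Let $x\in D$ be a smooth point of $X''$. Write $t=y^dh$, where $y$ is a local equation of $D$. Then $dt=y^{d-1}(d\cdot h\,dy+y\,dh)$.

Suppose that $h(x)=0$. Since $y$ and $h$ are coprime, the blow-up of $(y,h)$ provides a divisorial valuation $v$ centered at $x$ with $v(y)\ge v(h)>0$. It satisfies
\[
v(dt)\ge(d-1)v(y)+v(h)>(1-1/d)\,v(t),
\]
contrary to \eqref{loj}. Hence $h(x)\ne0$. If $dy(x)=0$, then $v=\ord_x$ violates \eqref{loj}. So $D$ is smooth at $x$ and meets no other component of the fiber there.

The threefold $X''$ is $\mathbb Q$-factorial and has isolated singularities. Two components that meet therefore meet at a smooth point of $X''$. It follows that the fiber of $X''$ over $t=0$ is irreducible.

Now suppose that $X'$ has a singular point on this fiber. Take a divisorial contraction $X''\to X'$ over this point whose exceptional divisor $N$ has discrepancy $a(N,X')\le1$. The map $X\dashrightarrow X'$ is not an isomorphism over a singular point. Hence $a(N,X)<a(N,X')\le1$ by \cite[Lemma 3.38]{KM98}. Since $X$ is smooth, $N$ must be a divisor on $X$. The preceding argument thus applies to $X''$. But its fiber contains both $D$ and $N$, a contradiction.

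So $X'$ is smooth along the fiber, which equals $dD$ with $D$ smooth. Finally, $g$ has a section by \cite{GHS03}, and hence $d=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $-K_X$ is not big, and take $\alpha\ne0$ in Setting \ref{setting}. A $K_X$-MMP ends with a Mori fiber space $f\colon X'\to Y$, where $Y$ is rationally connected. Since $K_{X'}\cdot\alpha=0$, the divisor $-K_{X'}$ is not big. In particular, $\dim Y>0$.

\smallskip
\emph{The case $\dim Y=1$.}
Here $Y=\PP^1$. By \eqref{pos} and Proposition \ref{smooth}, $f$ is a smooth family of del Pezzo surfaces. Its monodromy is trivial and $\rho(X'/Y)=1$, so the fibers are isomorphic to $\PP^2$. Thus $X'$ is the projectivization of a vector bundle on $\PP^1$. It is toric, so $-K_{X'}$ is big, a contradiction.

\smallskip
\emph{The case $\dim Y=2$.}
Here $f$ is a conic bundle, and $\Delta=0$ by Tsen's theorem. Theorem \ref{base} gives $f^*K_Y\cdot\alpha=0$.

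The base of a terminal threefold conic bundle has only Du Val singularities \cite[Theorem 1.2.7]{MP08}. Since $Y$ is rational, $K_Y$ is not pseudo-effective. So a $K_Y$-MMP $Y\to Y_1$ ends with a Mori fiber space. Let $h\colon X'\to Y_1$ be the composite.

Each curve $E$ contracted by $Y\to Y_1$ has $E^2<0$. Hence $f^*E$ is negative on complete intersection curves in $f^{-1}(E)$, and $f^*E\cdot\alpha=0$ by Lemma \ref{mmp}. Thus $h^*K_{Y_1}\cdot\alpha=0$. By \eqref{pos}, the divisor $-K_{Y_1}$ is not big.

The Mori fiber space must therefore be a fibration $Y_1\to\PP^1$. Let $\ell$ be its general fiber. The divisor $-K_{Y_1}+j\ell$ is ample for $j\gg0$, so \eqref{pos} gives $h^*\ell\cdot\alpha>0$. The general fiber of $X'\to\PP^1$ is a rational surface, and so this morphism is smooth by Proposition \ref{smooth}.

It follows that the fibers of $Y_1\to\PP^1$ are reduced. They are also irreducible and of arithmetic genus zero, and hence smooth. Thus $Y_1$ is a Hirzebruch surface and $-K_{Y_1}$ is big. This contradiction completes the proof.\qed

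\medskip

In higher dimensions, one has to deal with singular fibers and with the MMP on singular bases. There is also a more basic obstacle. For a $\PP^d$-bundle, the rational curves in the fibers sweep out a locus of codimension $d$ in $T^*X$, while \eqref{key} detects only divisors. This leaves the following question.

\begin{prob}
Does Theorem \ref{base} hold when the general fiber of $f$ is $\PP^d$ with $d\ge2$?
\end{prob}

\begin{thebibliography}{ELMNP06}

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[Che16]{Che16} J.~A.~Chen, \emph{Explicit resolution of three dimensional terminal singularities}, Adv. Stud. Pure Math. \textbf{70} (2016), 323--360.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).

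\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle, R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[ELMNP06]{ELMNP06} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[FZ13]{FZ13} B.~Fu, D.-Q.~Zhang, \emph{A characterization of compact complex tori via automorphism groups}, Math. Ann. \textbf{357} (2013).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem[HIM22]{HIM22} G.~Hosono, M.~Iwai, S.~Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1908.06421.

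\bibitem[HLS22]{HLS22} A.~H\"oring, J.~Liu, F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. \textbf{106} (2022).

\bibitem[Jet1]{Jet1} \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Jet2]{Jet2} \emph{Jet estimates and canonical non-vanishing -- A survey}, arXiv:2612.21064.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Leh]{Leh} B.~Lehmann, \emph{Numerical triviality and pseudo-effective divisors}, J. Reine Angew. Math.

\bibitem[Mat23]{Mat23} S.~Matsumura, \emph{On the minimal model program for projective varieties with pseudo-effective tangent sheaf}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

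\bibitem[MZa]{MZa} S.~Matsumura, G.~Zhong, \emph{A note on compact K\"ahler varieties with pseudo-effective tangent sheaf}, arXiv:2609.07069.

\bibitem[MZb]{MZb} S.~Matsumura, G.~Zhong, \emph{Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

\bibitem[MP08]{MP08} S.~Mori, Yu.~Prokhorov, \emph{On $\mathbb Q$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\end{thebibliography}

\end{document}
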